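\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\rest}{{\restriction}}
\newcommand{\gC}{{\mathfrak C}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cb}{\operatorname{cb}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\spl}{\operatorname{sp}}
\newcommand{\inv}{\operatorname{inv}}
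\newcommand{\eq}{{\rm eq}}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}

\begin{document}

\title{Superlimit models and superstability below $\beth_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that, for $\lambda\ge|T|+\beth_\omega$, a complete first order theory $T$ has a superlimit model of cardinality $\lambda$ iff $T$ is superstable and $\lambda\ge|D(T)|$. We show in ZFC that a superlimit model of cardinality $\lambda\ge|T|+\aleph_1$ implies superstability whenever $\lambda$ is regular or $\lambda<\aleph_\lambda$. For such $\lambda$ this replaces $\beth_\omega$ by $2^{\aleph_0}$ in his theorem. The remaining singular cardinals are covered under a weak pcf hypothesis. The main new case is $\lambda=\aleph_1<2^{\aleph_0}$. For it we prove that a universal model of a strictly stable theory in $\aleph_1$ yields a non-meagre set of $\aleph_1$ reals.
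\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0\quad Introduction
\begin{quote}
[Earlier work, the results, the definitions, and the theorems we quote.]
\end{quote}

\noindent \S1\quad On universal sets of reals
\begin{quote}
[If a set of $\lambda$ reals contains an isometric copy of every set of $\lambda$ reals, then $\nonM\le\lambda$. No model theory is used.]
\end{quote}

\noindent \S2\quad A tree for strictly stable $T$
\begin{quote}
[To each model we attach a tree of local types and a set of its branches. A universal model contains every small set of branches. A superlimit model contains it exactly.]
\end{quote}

\noindent \S3\quad On non-existence in $\aleph_1$
\begin{quote}
[In ZFC, a strictly stable theory has no superlimit model of cardinality $\aleph_1$.]
\end{quote}

\noindent \S4\quad On non-existence above $\aleph_1$
\begin{quote}
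[We finish the proof of the main theorem, show that its lower bounds are needed, and describe the case left open.]
\end{quote}

\section{Introduction}

\subsection*{\S(0A) Background and content}

Let $T$ be a complete first order theory with infinite models. A model of $T$ of cardinality $\lambda$ is superlimit if it is universal and its isomorphism class is closed under unions of elementary chains of length less than $\lambda^+$. The notion comes from abstract elementary classes, where it is one of the proposed definitions of superstability. Shelah examined it for elementary classes in \cite{Sh868}. His main result \cite[0.1]{Sh868} says that, for $\lambda\ge|T|+\beth_\omega$, a superlimit model of cardinality $\lambda$ exists iff $T$ is superstable and $\lambda\ge|D(T)|$.

The bound $\beth_\omega$ is used there only for strictly stable $T$, that is, $T$ stable but not superstable. For such $T$, Shelah also excludes a superlimit model when $\lambda=\lambda^{\aleph_0}$, and under some covering hypotheses above the continuum \cite[3.1(2), 3.4]{Sh868}. He suggests that $\lambda\ge2^{\aleph_0}$ may be enough. Earlier, Kojman and Shelah \cite{KjSh} had shown that such $T$ has no universal model in a regular $\lambda$ with $\mu^+<\lambda<\mu^{\aleph_0}$ for some $\mu$, nor in certain singular cardinals.

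None of this applies to $\aleph_1<2^{\aleph_0}$, and there the known results point the other way. By \cite{Sh100}, a strictly stable theory can consistently have a universal model in $\aleph_1<2^{\aleph_0}$. By \cite[2.14]{Sh868}, it can even have a universal model whose copies are closed under unions of $\omega$-chains, as well as one which is the union of every sufficiently fast $\omega_1$-chain. Whether it can have a superlimit model was left open. We show that it cannot, as part of the following theorem.

\begin{theorem}\label{main}
Assume $\lambda\ge|T|+\aleph_1$ and at least one of the following:
\begin{enumerate}
\item[(a)] $\lambda$ is regular;
\item[(b)] $\lambda<\aleph_\lambda$;
\item[(c)] $\lambda\ge\beth_\omega$;
\item[(d)] $|\pcf(\ga)|<\aleph_\omega$ for every set $\ga$ of fewer than $\aleph_\omega$ regular cardinals, all above $\aleph_\omega$.
\end{enumerate}
If $T$ has a superlimit model of cardinality $\lambda$, then $T$ is superstable.
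\end{theorem}

\begin{conclusion}\label{iff}
Assume $\lambda\ge|T|+2^{\aleph_0}$ and one of {\rm(a)--(d)}. Then $T$ has a superlimit model of cardinality $\lambda$ iff $T$ is superstable and $\lambda\ge|D(T)|$.
\end{conclusion}

Case (c) is Shelah's theorem. The bounds $\aleph_1$ and $2^{\aleph_0}$ cannot be lowered in ZFC; see \ref{sharp}. The case $\lambda=\aleph_1$ rests on a new restriction on universal models. As usual, $\nonM$ is the least cardinality of a non-meagre set of reals.

\begin{theorem}\label{univ}
If $T$ is strictly stable, $|T|\le\aleph_1$, and $T$ has a universal model of cardinality $\aleph_1$, then $\nonM=\aleph_1$.
\end{theorem}

The consistency proof in \cite{Sh100} starts from a non-meagre set of size $\aleph_1$, and \ref{univ} shows that such a set is unavoidable. Shelah noted in \cite[2.6]{Sh868} that fast $\omega$-chains give meagre sets, and we combine that idea with \ref{univ}. Related Baumgartner-type axioms for Lipschitz maps are studied in \cite{Sw}.

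For $\lambda\ge\aleph_2$ the ideas are not new. Claim \ref{cover} is a variant of the proof of \cite[3.1(2), 3.4]{Sh868}, and Claim \ref{guess} is the argument of \cite[\S4]{KjSh}. We prove both in one setting and observe that their ranges fit together.

We fall short of proving \ref{main} for every $\lambda\ge|T|+\aleph_1$ in ZFC. The proof misses the cardinals called exceptional in \ref{exc}. Such a cardinal is singular and satisfies $\lambda=\aleph_\lambda<\beth_\omega$, and its existence refutes (d). We know of no model of ZFC that has one.

\subsection*{\S(0B) Basic definitions}

\begin{notation}
Models of $T$ are small elementary submodels of a monster model $\gC$. The set of complete types of finite tuples over $\emptyset$ is $D(T)$. Algebraic closure is taken in $\gC^\eq$. For stable $T$, $A\downarrow_C B$ denotes forking independence. For regular $\theta<\kappa$ let $S^\kappa_\theta=\{\delta<\kappa:\cf(\delta)=\theta\}$.

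Our trees have a root and height at most $\omega$. Subtrees are closed downwards, and a branch has a node at every finite level. An \emph{embedding} of trees is a one-to-one map preserving order and levels. It acts on branches in the obvious way.
\end{notation}

\begin{definition}
Let $M^*$ be a model of $T$ of cardinality $\lambda\ge|T|$. A \emph{copy} of $M^*$ is a model isomorphic to it.

\noindent 1) $M^*$ is \emph{universal} if every model of $T$ of cardinality $\lambda$ embeds elementarily into it.

\noindent 2) $M^*$ is \emph{superlimit} if it is universal and, for every limit $\delta<\lambda^+$, the union of any $\prec$-increasing continuous $\delta$-sequence of copies of $M^*$ is a copy of $M^*$.
\end{definition}

\begin{observation}\label{copies}
1) If $M^*$ is universal of cardinality $\lambda$, then every $A\subseteq\gC^\eq$ with $|A|\le\lambda$ is included in $M^\eq$ for some copy $M$ of $M^*$.

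\noindent 2) Suppose $M^*$ is superlimit of cardinality $\lambda$ and $|J|\le\lambda$. Let $M_u$, for finite $u\subseteq J$, be copies of $M^*$ with $u\subseteq v\Rightarrow M_u\prec M_v$. Then $\bigcup_uM_u$ is a copy of $M^*$.
\end{observation}

\begin{proof}
1) Use universality and the homogeneity of $\gC$.

2) Show by induction on $|J'|$ that $\bigcup_{u\subseteq J'}M_u$ is a copy for every $J'\subseteq J$. For infinite $J'$, list it in order type $|J'|$ and use the chain given by the initial segments.
\end{proof}

\begin{definition}\label{exc}
1) A regular uncountable $\kappa\le\lambda$ is \emph{good for $\lambda$} if there is $\cP\subseteq[\lambda]^\kappa$ with $|\cP|\le\lambda$ such that every member of $[\lambda]^\kappa$ is covered by fewer than $\kappa$ members of $\cP$. In the notation of \cite{Sh460} this says $\lambda^{[\kappa]}\le\lambda$. A regular uncountable $\lambda$ is trivially good for itself.

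\noindent 2) $\lambda$ is \emph{exceptional} if it is singular and only finitely many cardinals are good for it.
\end{definition}

Besides basic stability theory (see \cite[III]{Shc} or \cite[Ch.~1]{Pi}), we use the following results.

\begin{fact}\label{facts}
1) \cite[3.1(1)]{Sh868} An unstable $T$ has no superlimit model of any cardinality $\lambda\ge|T|+\aleph_1$.

\noindent 2) \cite[1.1]{Sh868} A superstable $T$ has a superlimit model of cardinality $\lambda\ge|T|+2^{\aleph_0}$ iff $\lambda\ge|D(T)|$.

\noindent 3) \cite[0.1]{Sh460} If $\lambda\ge\beth_\omega$, then every large enough regular $\kappa<\beth_\omega$ is good for $\lambda$.

\noindent 4) {\rm(\cite[\S2]{Sh460} with \cite[II, 5.4]{Shg})} If \ref{main}{\rm(d)} holds and $\lambda>\aleph_\omega$, then $\aleph_n$ is good for $\lambda$ for every large enough $n$.

\noindent 5) {\rm(\cite[III]{Shg}; see also \cite[\S2]{AM})} Let $\theta,\kappa$ be regular with $\theta^+<\kappa$. Then there is $\langle C_\delta:\delta\in S^\kappa_\theta\rangle$, with $C_\delta$ a club of $\delta$ of order type $\theta$, such that every club of $\kappa$ includes some $C_\delta$.

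\noindent 6) {\rm(\cite{Ba}; see also \cite[\S5]{Bl})} $\nonM$ is the least size of a set $F\subseteq{}^\omega\omega$ such that every $x\in{}^\omega\omega$ agrees infinitely often with some member of $F$.
\end{fact}

\begin{claim}\label{notexc}
Each of \ref{main}{\rm(a)--(d)} implies that $\lambda$ is not exceptional.
\end{claim}

\begin{proof}
We may assume that $\lambda$ is singular. Suppose (b) holds, say $\lambda=\aleph_\delta$ with $\delta<\lambda$. Let $\kappa$ be any of the infinitely many regular cardinals in $(\delta,\lambda)$. We show by induction on the cardinal $\nu\in[\kappa,\lambda]$ that $\kappa$ is good for $\nu$.

For $\nu>\kappa$, take the union of witnessing families on the ordinals in $[\kappa,\nu)$. If $\nu$ is regular, this works because sets of size $\kappa$ are bounded in $\nu$. If $\nu$ is singular, it works because $\cf(\nu)\le\delta<\kappa$.

Clauses (c) and (d) are handled by \ref{facts}(3),(4); note that $\lambda=\aleph_\omega$ falls under (b).
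\end{proof}

\section{On universal sets of reals}

\begin{definition}
A set $\cA\subseteq{}^\omega\omega$ is \emph{$\lambda$-universal} if $|\cA|\le\lambda$ and, for every $B\subseteq{}^\omega\omega$ with $|B|\le\lambda$, some embedding $\pi$ of the tree ${}^{\omega>}\omega$ into itself maps $B$ into $\cA$.
\end{definition}

\begin{theorem}\label{reals}
If $\lambda\ge\aleph_1$ and there is a $\lambda$-universal set, then $\nonM\le\lambda$.
\end{theorem}

For the rest of this section fix a $\lambda$-universal set $\cA$, where $\lambda\ge\aleph_1$. Each of the three claims below applies universality to a set defined from $\cA$ itself.

\begin{definition}
1) For distinct sequences $b,b'$ of the same length, $\spl(b,b')$ is the least $n$ with $b(n)\ne b'(n)$. Embeddings preserve $\spl$.

\noindent 2) For $t\in{}^{\omega>}\omega$, let $\|t\|$ be the largest among the length of $t$ and the values of $t$. It does not decrease when $t$ is extended.

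\noindent 3) Each set $\{t:\|t\|\le m\}$ is finite. So for every embedding $\pi$ we can fix a strictly increasing $g_\pi\in{}^\omega\omega$ such that, for all $t$,
\[
\|\pi(t)\|\le g_\pi(\|t\|)\qquad\text{and}\qquad\|t\|\le g_\pi(\|\pi(t)\|).
\]

\noindent 4) For strictly increasing $g\in{}^\omega\omega$, we call $j<\omega$ a \emph{$g$-jump} of $a\in{}^\omega\omega$ if $\|a\rest(j+1)\|>g(\|a\rest j\|)$.

\noindent 5) An \emph{interval partition} is a sequence of intervals $I_n=[i_n,i_{n+1})$, where $0=i_0<i_1<\cdots$.
\end{definition}

\begin{claim}\label{unb}
No single function eventually dominates all members of $\cA$.
\end{claim}

\begin{proof}
Otherwise there is $h$, with positive values, such that $\cA\subseteq\bigcup_kK_k$, where $K_k=\{c:(\forall m)\,c(m)<h(m)+k\}$. Let $H(n)=\prod_{m\le n}(h(m)+n)$, and choose an interval partition with $|I_n|>(n+1)H(n)$.

For $a\in\cA$, let $b_a(n)$ be a natural number coding $a\rest i_{n+1}$, under a fixed coding. Let $\pi$ map $\{b_a:a\in\cA\}$ into $\cA$, and put $\cA_k=\{a\in\cA:\pi(b_a)\in K_k\}$. So $\cA=\bigcup_k\cA_k$.

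The sequence $a\rest i_{n+1}$ is determined by $\pi(b_a)\rest(n+1)$. Hence, for $k\le n$, the set $\{a\rest i_{n+1}:a\in\cA_k\}$ has at most $H(n)$ members. On pairs from a set of $m$ sequences, $\spl$ takes at most $m$ values. So we can choose $x_n\in I_n$ such that
\begin{enumerate}
\item[$(*)$] if $k\le n$ and $a\ne a'$ are in $\cA_k$, then $\spl(a,a')\ne x_n$.
\end{enumerate}
Let $B$ be a set of $\aleph_1$ functions vanishing outside $\{x_n:n<\omega\}$, and let $\pi'$ map $B$ into $\cA$. For some $k$, uncountably many members of $B$ are mapped into $\cA_k$. Two of them, $b\ne b'$, agree below $i_k$. Then $\spl(\pi'(b),\pi'(b'))=\spl(b,b')=x_n$ for some $n\ge k$, contradicting $(*)$.
\end{proof}

\begin{claim}\label{many}
For every strictly increasing $g$ and every infinite $X\subseteq\omega$, some member of $\cA$ has infinitely many $g$-jumps in $X$.
\end{claim}

\begin{proof}
Suppose not, and let $x_0<x_1<\cdots$ list $X$. For $a\in\cA$, let $b_a(x_n)=a(n)$ and let $b_a$ vanish outside $X$. Let $\pi$ map $\{b_a:a\in\cA\}$ into $\cA$, and put $G=g_\pi\circ g\circ g_\pi$.

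Fix $a\in\cA$ and let $m_n=\|b_a\rest x_n\|$. For all large $n$, $x_n$ is not a $g$-jump of $\pi(b_a)$, so $\|b_a\rest(x_n+1)\|\le G(m_n)$. Hence, for all large $n$,
\[
a(n)\le m_{n+1}\le G(m_n)+x_{n+1}.
\]
Only countably many functions $f$ satisfy $f(n+1)=G(f(n))+x_{n+1}$ for all large $n$. Every $a\in\cA$ satisfies $a(n)\le f(n+1)$ for one of these $f$ and all large $n$. This contradicts \ref{unb}.
\end{proof}

\begin{claim}\label{few}
Assume $\lambda<\nonM$ and let $\langle I_n:n<\omega\rangle$ be an interval partition. Then there is a strictly increasing $g$ such that every $a\in\cA$ has at most one $g$-jump in $I_n$, for all but finitely many $n$.
\end{claim}

\begin{proof}
For $a,c\in\cA$ and $i<\omega$, let
\[
\ell_{a,c}(i)=\min\{j:\|c\rest(j+1)\|>\|a\rest i\|\}.
\]
\begin{enumerate}
\item[$(*)_1$] There are $j_0<j_1<\cdots$ such that, for all $a,c\in\cA$, we have $j_n\notin\{\ell_{a,c}(i):i\in I_n\}$ for all but finitely many $n$.
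\end{enumerate}
To see this, let $\langle s_j:j<\omega\rangle$ list ${}^{\omega>}\omega$ with each member appearing infinitely often. Let $y_{a,c}(i)=s_{\ell_{a,c}(i)}(i)$ if this is defined, and $0$ otherwise. By \ref{facts}(6), some $x$ agrees with each $y_{a,c}$ only finitely often. Choose the $j_n$ increasing with $s_{j_n}=x\rest i_{n+1}$. If $i\in I_n$ and $\ell_{a,c}(i)=j_n$, then $y_{a,c}(i)=x(i)$. This proves $(*)_1$.

For $a\in\cA$, let $b_a(j_n)=\|a\rest i_{n+1}\|$ and let $b_a$ vanish elsewhere. Let $\pi$ map $\{b_a:a\in\cA\}$ into $\cA$. Choose a strictly increasing $g_0$ with $g_0(n)\ge\max\{g_\pi(n),j_n\}$ for all $n$, and let $g=g_0\circ g_0$. By $(*)_1$ it suffices to prove:
\begin{enumerate}
\item[$(*)_2$] If $a\in\cA$, $c=\pi(b_a)$, and $j<j'$ are $g$-jumps of $a$ in $I_n$, then $\ell_{a,c}(j')=j_n$.
\end{enumerate}
Let $v=\|a\rest j'\|$. The two jumps give
\[
g(\|a\rest i_n\|)<v\qquad\text{and}\qquad g(v)<\|a\rest i_{n+1}\|.
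\]
As $n\le i_n\le\|a\rest i_n\|$, we have $\|b_a\rest j_n\|\le\max\{j_n,\|a\rest i_n\|\}\le g_0(\|a\rest i_n\|)$. Hence $\|c\rest j_n\|\le g(\|a\rest i_n\|)<v$.

On the other hand, $\|c\rest(j_n+1)\|\le v$ would give
\[
\|a\rest i_{n+1}\|\le\|b_a\rest(j_n+1)\|\le g_0(v)\le g(v),
\]
which is false. So $\|c\rest j_n\|<v<\|c\rest(j_n+1)\|$, and $(*)_2$ follows.
\end{proof}

\begin{proof}[Proof of \ref{reals}]
Assume $\lambda<\nonM$. For $h\in\cA$, let $I^h_n=[i^h_n,i^h_{n+1})$ be the interval partition with $|I^h_n|=h(n)+1$, and let $g_h$ be given for it by \ref{few}. For $h,a\in\cA$, put $z_{h,a}(n)=j-i^h_n$, where $j$ is the first $g_h$-jump of $a$ in $I^h_n$. If there is no such jump, put $z_{h,a}(n)=0$.

Let $x\in{}^\omega\omega$. By \ref{unb} there is $h\in\cA$ for which
\[
X=\{i^h_n+x(n):n<\omega,\ x(n)\le h(n)\}
\]
is infinite. By \ref{many}, some $a\in\cA$ has infinitely many $g_h$-jumps in $X$. All but finitely many of them are the only $g_h$-jump of $a$ in their interval. So $z_{h,a}$ agrees with $x$ infinitely often. There are at most $\lambda$ functions $z_{h,a}$, so $\nonM\le\lambda$ by \ref{facts}(6), a contradiction.
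\end{proof}

\section{A tree for strictly stable $T$}

In this section $T$ is strictly stable. For a global $1$-type $\bp$ and a finite set $\Delta$ of formulas $\varphi(x,\bar y)$, let $\bp\rest\Delta$ be the set of instances of these formulas, and of their negations, which belong to $\bp$. Such a local type $t$ is definable, so it has a canonical parameter $\cb(t)\in\gC^\eq$. An automorphism fixes $t$ iff it fixes $\cb(t)$.

\begin{claim}\label{type}
There are a global $1$-type $\bp$, not realized in $\gC$, and finite sets $\emptyset=\Delta_0\subseteq\Delta_1\subseteq\cdots$ such that $\cb(\bp\rest\Delta_{n+1})\notin\acl(\cb(\bp\rest\Delta_n))$ for every $n$.
\end{claim}

\begin{proof}
As $T$ is not superstable, some complete $1$-type $p$ over a set $A$ forks over every finite subset of $A$. In particular $p$ is not algebraic. Let $\bp$ be a global non-forking extension of $p$.

Given $\Delta_n$, we have $\cb(\bp\rest\Delta_n)\in\acl(A_0)$ for some finite $A_0\subseteq A$. Since $\bp$ forks over $A_0$, there is a formula $\varphi$ with $\cb(\bp\rest\{\varphi\})\notin\acl(A_0)$. Let $\Delta_{n+1}=\Delta_n\cup\{\varphi\}$.
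\end{proof}

Fix $\bp$ and the $\Delta_n$. Fix also a countable subvocabulary $\tau_0$ in which all formulas of $\bigcup_n\Delta_n$ are written. A \emph{$\tau_0$-model} is a small elementary submodel of $\gC\rest\tau_0$; every model of $T$ counts as one.

\begin{definition}
1) $\bT$ is the tree, ordered by inclusion, whose $n$-th level consists of the images of $\bp\rest\Delta_n$ under automorphisms of $\gC$. We identify a branch with the union of its nodes.

\noindent 2) For a $\tau_0$-model $Z$, $\bT(Z)$ is the set of $t\in\bT$ which are finitely satisfiable in $Z$.

\noindent 3) An infinite $I\subseteq\gC$ \emph{converges to} a branch $q$ if each formula of $q$ holds for all but finitely many members of $I$.

\noindent 4) A branch is \emph{present} in a model $M$ if some uncountable subset of $M$ converges to it.
\end{definition}

Isomorphisms between models of $T$ extend to automorphisms of $\gC$, so they preserve all these notions.

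\begin{observation}\label{tree}
Let $Z$ be a $\tau_0$-model.
\begin{enumerate}
\item[(a)] $\bT(Z)$ is a subtree of $\bT$ of size at most $|Z|$. The operation $Z\mapsto\bT(Z)$ is monotone and commutes with directed unions. For $M\prec\gC$ and $t\in\bT$, we have $t\in\bT(M)$ iff $\cb(t)\in M^\eq$.
\item[(b)] For $a\in\gC$, at most one branch $q$ of $\bT(Z)$ has its restriction to $Z$ realized by $a$. If there is one, we call it $q(a,Z)$.
\item[(c)] For $t\in\bT$ and small $A\subseteq\gC^\eq$, some immediate successor $t'$ of $t$ satisfies $\cb(t')\downarrow_{\cb(t)}A$. Any such $t'$ has $\cb(t')\notin\acl(A)$.
\item[(d)] For every branch $q$ of $\bT$ and every small infinite $\kappa$, some set of size $\kappa$ converges to $q$.
\item[(e)] If $I$ converges to $q$ and $I\cap Z$ is infinite, then $q$ is a branch of $\bT(Z)$.
\item[(f)] If $I$ converges to a branch $q$ of $\bT(Z)$ and $|Z|<|I|$, then $q=q(a,Z)$ for some $a\in I$.
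\end{enumerate}
\end{observation}

\begin{proof}
The reduct of $T$ to $\tau_0$ is stable. So a node is finitely satisfiable in $Z$ iff it has a $\tau_0$-definition over $Z$, and then it is determined by its level and its restriction to $Z$. This gives (a) and (b).

For (c), move any immediate successor of $t$ by a suitable automorphism fixing $\cb(t)$. If $\cb(t')\in\acl(A)$, then independence gives $\cb(t')\in\acl(\cb(t))$, contrary to \ref{type}.

For (d), each finite part of $q$ lies in a conjugate of $\bp$, so $q$ extends to a global type which is not realized in $\gC$. Take a Morley sequence of length $\kappa$ in this type, over a model over which it does not fork. Its average is that type.

Clause (e) is immediate. For (f), $q$ has at most $|Z|$ formulas over $Z$, and each excludes only finitely many members of $I$.
\end{proof}

Given an embedding $\eta\mapsto t_\eta$ of ${}^{\omega>}\theta$ into $\bT$ and $b\in{}^\omega\theta$, we write $q_b=\bigcup_nt_{b\rest n}$.

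\begin{claim}\label{embed}
Assume $\|M^*\|=\lambda\ge|T|$, $\aleph_0\le\theta\le\lambda$ and $\aleph_1\le\kappa\le\lambda$. Let $B\subseteq{}^\omega\theta$ with $|B|\le\lambda$.

\noindent 1) If $M^*$ is universal, there are an embedding $\eta\mapsto t_\eta$ of ${}^{\omega>}\theta$ into $\bT(M^*)$ and, for each $b\in B$, a set $I_b\subseteq M^*$ of size $\kappa$ converging to $q_b$.

\noindent 2) If $M^*$ is superlimit, we can demand in addition that $q_c$ is not present in $M^*$ for any $c\in{}^\omega\theta\setminus B$.
\end{claim}

\begin{proof}
It suffices to get the conclusions in some copy of $M^*$. Part (1) follows from \ref{tree}(c),(d) and \ref{copies}(1).

For part (2), let $J={}^{\omega>}\theta\cup B$. For finite $u\subseteq J$, let $R_u$ consist of $\langle\rangle$ and all $\eta\in{}^{\omega>}\theta$ which are initial segments, not necessarily proper, of members of $u$. Let $P$ be the disjoint union of ${}^{\omega>}\theta$ and $[J]^{<\aleph_0}$. Order sequences by extension and finite sets by inclusion, and put $\eta<u$ when $\eta\in R_u$. Extend this partial order to a well ordering $<^*$, listing first the sequences by length and then the finite sets by size.

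By induction along $<^*$ we choose nodes $t_\eta$ and copies $M_u$ of $M^*$. Write $A_\eta=\{\cb(t_\eta)\}$ and let $A_u$ be the universe of $M_u$. Let $A_{<s}=\bigcup_{r<s}A_r$ and $A_{<^*s}=\bigcup_{r<^*s}A_r$. We require:
\begin{enumerate}
\item[$(*)_1$]
\begin{enumerate}
\item[(i)] $t_{\langle\rangle}$ is the root, and $t_{\eta^\frown\langle i\rangle}$ is an immediate successor of $t_\eta$;
\item[(ii)] $A_{<u}\subseteq M_u^\eq$;
\item[(iii)] for $b\in B$, some $I_b\subseteq M_{\{b\}}$ of size $\kappa$ converges to $q_b$;
\item[(iv)] $A_s\downarrow_{A_{<s}}A_{<^*s}$ for every $s\in P$.
\end{enumerate}
\end{enumerate}
For sequences use \ref{tree}(c). It also gives $\cb(t_\eta)\notin\acl(A_{<^*\eta})$ for $\eta\ne\langle\rangle$, so $\eta\mapsto t_\eta$ is an embedding. For a finite set $u$, first get (ii) and (iii) from \ref{tree}(d) and \ref{copies}(1). Then move $M_u$ by an automorphism over $A_{<u}$ to get (iv). When $u=\{b\}$ with $b\in B$, this automorphism fixes $q_b$, so (iii) is preserved.
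\begin{enumerate}
\item[$(*)_2$] If $\eta\notin R_u$, then $t_\eta\notin\bT(M_u)$.
\end{enumerate}
Suppose otherwise, and let $e=\cb(t_\eta)$ and $U=\{s\in P:s\le u\}$. Let $s\in U$ be $<^*$-least such that $e$ is algebraic over $\bigcup\{A_r:r\in U,\ r\le^*s\}$. Since $\eta\notin U$ and $e\notin\acl(A_{<^*\eta})$, we have $\eta<^*s$. Put $C=\bigcup\{A_r:r\in U,\ r<^*s\}$. By the minimality of $s$, $e\notin\acl(C)$. But $A_{<s}\subseteq C$ and $C\cup\{e\}\subseteq A_{<^*s}$, so (iv) gives $A_s\downarrow_Ce$. As $e\in\acl(C\cup A_s)$, we get $e\in\acl(C)$. This contradiction proves $(*)_2$.

By \ref{copies}(2), $M=\bigcup_uM_u$ is a copy of $M^*$. It contains each $I_b$, and each $t_\eta$ is in $\bT(M)$.

Suppose $c\in{}^\omega\theta\setminus B$ and some uncountable $I\subseteq M$ converges to $q_c$. For $a\in I$, choose $u(a)$ with $a\in M_{u(a)}$. As $c\notin B$, there is $n(a)$ with $c\rest n(a)\notin R_{u(a)}$. Choose an infinite $I'\subseteq I$ on which $n(a)$ has a constant value $n$. Let $J'=\bigcup_{a\in I'}u(a)$. The model $\bigcup_{u\subseteq J'}M_u$ includes $I'$. So by \ref{tree}(e),(a), $t_{c\rest n}\in\bT(M_u)$ for some finite $u\subseteq J'$. But $R_u\subseteq\bigcup_{a\in I'}R_{u(a)}$, so $c\rest n\notin R_u$. This contradicts $(*)_2$.
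\end{proof}

\section{On non-existence in $\aleph_1$}

\begin{proof}[Proof of \ref{univ}]
Let $M^*$ be universal of cardinality $\aleph_1$. Write it as the union of an increasing sequence $\langle Z_\alpha:\alpha<\omega_1\rangle$ of countable $\tau_0$-models. For each $\alpha$, fix an emb$\-$edding $h_\alpha$ of the countable tree $\bT(Z_\alpha)$ into ${}^{\omega>}\omega$. Let
\[
\cA=\{h_\alpha(q(a,Z_\alpha)):\alpha<\omega_1,\ a\in M^*,\ q(a,Z_\alpha)\text{ is defined}\}.
\]
By \ref{reals} it suffices to show that $\cA$ is $\aleph_1$-universal.

Given $B\subseteq{}^\omega\omega$ with $|B|\le\aleph_1$, apply \ref{embed}(1) with $\theta=\aleph_0$ and $\kappa=\aleph_1$. There are only countably many nodes $t_\eta$, so they all lie in one $\bT(Z_\alpha)$. By \ref{tree}(f), each $q_b$ with $b\in B$ has the form $q(a,Z_\alpha)$ with $a\in M^*$. So the embedding $\eta\mapsto h_\alpha(t_\eta)$ maps $B$ into $\cA$.
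\end{proof}

\begin{claim}\label{aleph1}
If $T$ is strictly stable and $|T|\le\aleph_1$, then $T$ has no superlimit model of cardinality $\aleph_1$.
\end{claim}

\begin{proof}
Suppose $M^*$ is one. We first show:
\begin{enumerate}
\item[$(*)$] For every copy $N$ of $M^*$, $\bT(N)$ is the union of an increasing sequence of subtrees $R_n$ such that
\begin{enumerate}
\item[(i)] for every $n$, every node of $\bT(N)$ has an immediate successor in $\bT(N)\setminus R_n$;
\item[(ii)] every branch present in $N$ is a branch of some $R_n$.
\end{enumerate}
\end{enumerate}
It is enough to find one such copy. By \ref{tree}(c) and \ref{copies}(1), choose copies $M_0\prec M_1\prec\cdots$ such that every node of $\bT(M_n)$ has an immediate successor in $\bT(M_{n+1})\setminus\bT(M_n)$. Their union is a copy. Put $R_n=\bT(M_n)$. Clause (i) is clear. An uncountable subset of the union meets some $M_n$ in an infinite set, so (ii) follows from \ref{tree}(e).

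Now we build a copy for which $(*)$ fails. Choose a $\prec$-increasing continuous sequence $\langle N_\alpha:\alpha<\omega_1\rangle$ of copies, with enumerations $\bT(N_\alpha)=\{t_{\alpha,i}:i<\omega_1\}$, as follows. At limit stages take unions.

Given $N_\alpha$, let $Q_\alpha$ be the countable tree generated by $\{t_{\beta,i}:\beta,i<\alpha\}$. Suppose $Q_\alpha\cong{}^{\omega>}\omega$. By \ref{univ} we can choose a set $D_\alpha$ of $\aleph_1$ branches which is non-meagre in the space of branches of $Q_\alpha$. By \ref{tree}(d) and \ref{copies}(1), choose a copy $N_{\alpha+1}\succ N_\alpha$ in which every member of $D_\alpha$ is present. If $Q_\alpha\not\cong{}^{\omega>}\omega$, let $N_{\alpha+1}=N_\alpha$.

The union $N$ is a copy of $M^*$, so let $\langle R_n:n<\omega\rangle$ be as in $(*)$. The trees $Q_\alpha$ increase continuously and have union $\bT(N)$. So there is a limit $\alpha$ such that, for every $n$, every node of $Q_\alpha$ has an immediate successor in $Q_\alpha\setminus R_n$.

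Since the $R_n$ increase and cover $Q_\alpha$, every node of $Q_\alpha$ has infinitely many immediate successors in $Q_\alpha$. Thus $Q_\alpha\cong{}^{\omega>}\omega$. Moreover, for each $n$, the branches of $Q_\alpha\cap R_n$ form a nowhere dense set in the space of branches of $Q_\alpha$. By (ii) these sets cover $D_\alpha$. So $D_\alpha$ is meagre, a contradiction.
\end{proof}

\begin{remark}
In both chains, any larger model of cardinality $\aleph_1$ would serve at a successor step. So the proof also shows that no model of a strictly stable theory is both $(\aleph_1,\aleph_0)$-medium limit and $(\aleph_1,\aleph_1)$-medium limit, in the sense of \cite[\S0]{Sh868}. In particular, the limit models obtained in \cite[2.14]{Sh868} for these two cofinalities are never isomorphic.
\end{remark}

\section{On non-existence above $\aleph_1$}

\begin{claim}\label{cover}
Let $T$ be strictly stable, $\lambda\ge|T|$, and $\kappa\le\lambda$ regular and uncountable. Assume $\cP$ is a family of at most $\lambda$ infinite subsets of $\lambda$ such that
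\begin{enumerate}
\item[(a)] $|X|^{\aleph_0}\le\lambda$ for every $X\in\cP$;
\item[(b)] every member of $[\lambda]^\kappa$ is covered by fewer than $\kappa$ members of $\cP$.
\end{enumerate}
Then $T$ has no superlimit model of cardinality $\lambda$.
\end{claim}

\begin{proof}
Suppose $M^*$ is one. We choose copies $N_0\prec N_1\prec\cdots$ of $M^*$. Given $N_n$, transfer $\cP$ to its universe by a bijection, and enlarge each member to a $\tau_0$-model inside $N_n$ of the same size. Call the resulting family $\cP_n$. By (a), the trees $\bT(Z)$ for $Z\in\cP_n$ have at most $\lambda$ branches altogether. Choose $N_{n+1}$ so that all of them are present in it. The union $N$ of the $N_n$ is again a superlimit model.

For $\delta\in S^\kappa_{\aleph_0}$, let $\eta_\delta$ be an increasing $\omega$-sequence with limit $\delta$, and let $B$ be the set of these sequences. Apply \ref{embed}(2) to $N$ and $B$, with $\theta=\kappa$.

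The set $\bigcup_{b\in B}I_b$ has size $\kappa$, so it is covered by fewer than $\kappa$ members of $\bigcup_n\cP_n$. Hence there is one $Z\in\bigcup_n\cP_n$ for which
\[
W=\{\delta\in S^\kappa_{\aleph_0}:I_{\eta_\delta}\cap Z\text{ is infinite}\}
\]
is stationary. Let $R$ be the tree of those $\eta$ which are initial segments of $\eta_\delta$ for stationarily many $\delta\in W$. By \ref{tree}(e), $t_\eta\in\bT(Z)$ for all $\eta\in R$. So for every branch $c$ of $R$, $q_c$ is present in $N$, and therefore $c\in B$.

Every $\eta\in R$ has two incomparable extensions in $R$. Otherwise, for all but at most one of the $\delta\in W$ with $\eta\triangleleft\eta_\delta$, some finite initial segment of $\eta_\delta$ is outside $R$. By Fodor's lemma, stationarily many of these segments are equal, contrary to the definition of $R$.

So $R$ has a countable subtree $R'$ with $2^{\aleph_0}$ branches, all in $B$. But if $\eta_\delta$ is a branch of $R'$, then $\delta$ is in the closure of the countable set of ordinals occurring in $R'$. That closure is countable, a contradiction.
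\end{proof}

\begin{claim}[essentially \cite{KjSh}]\label{guess}
Let $T$ be strictly stable and $\lambda\ge|T|$. Assume $\theta$ is regular, $\kappa$ is good for $\lambda$, $\theta^+<\kappa$, and $\lambda<\theta^{\aleph_0}$. Then $T$ has no universal model of cardinality $\lambda$.
\end{claim}

\begin{proof}
Suppose $M^*$ is one. As $\kappa$ is good for $\lambda$, there is a family $\cP$ of at most $\lambda$ $\tau_0$-models inside $M^*$, each of size $\kappa$, such that every subset of $M^*$ of size $\kappa$ is covered by fewer than $\kappa$ of them. Write each $Z\in\cP$ as the union of an increasing continuous sequence $\langle Z_\alpha:\alpha<\kappa\rangle$ of $\tau_0$-models of size less than $\kappa$.

Let $\langle C_\delta:\delta\in S^\kappa_\theta\rangle$ be as in \ref{facts}(5), and let $\langle c_\delta(i):i<\theta\rangle$ list $C_\delta$ in increasing order. For $Z\in\cP$, $\delta\in S^\kappa_\theta$ and $a\in M^*$ such that $q(a,Z_\delta)$ is defined, let $\inv(Z,\delta,a)$ be the set of $i<\theta$ such that some node of $q(a,Z_\delta)$ lies in $\bT(Z_{c_\delta(i+1)})\setminus\bT(Z_{c_\delta(i)})$.

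There are at most $\lambda<\theta^{\aleph_0}$ such sets. So some $x=\{x_0<x_1<\cdots\}\subseteq\theta$ of order type $\omega$ is not among them. Let $\eta_\delta=\langle c_\delta(x_n):n<\omega\rangle$. Apply \ref{embed}(1) to the tree ${}^{\omega>}\kappa$ and $B=\{\eta_\delta:\delta\in S^\kappa_\theta\}$, with sets $I_b$ of size $\kappa$. Cover $\bigcup_{b\in B}I_b$ by a family $\cP'\subseteq\cP$ of size less than $\kappa$.

For $Z\in\cP'$ and $\alpha<\kappa$, both $\bT(Z_\alpha)$ and ${}^{\omega>}\alpha$ have size less than $\kappa$, and both increase continuously with $\alpha$. So there is a club $E$ of $\kappa$ such that
\begin{enumerate}
\item[$(*)$] if $Z\in\cP'$, $\alpha\in E$ and $t_\eta\in\bT(Z)$, then $t_\eta\in\bT(Z_\alpha)\Leftrightarrow\eta\in{}^{\omega>}\alpha$.
\end{enumerate}
Choose $\delta$ with $C_\delta\subseteq E$; then $\delta\in E$. Choose $Z\in\cP'$ with $I_{\eta_\delta}\cap Z$ infinite. By \ref{tree}(e) and $(*)$, $q_{\eta_\delta}$ is a branch of $\bT(Z_\delta)$. By \ref{tree}(f), it equals $q(a,Z_\delta)$ for some $a\in M^*$. By $(*)$ again, $t_{\eta_\delta\rest(n+1)}\in\bT(Z_{c_\delta(i)})$ iff $x_n<i$. Hence $\inv(Z,\delta,a)=x$, a contradiction.
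\end{proof}

\begin{theorem}\label{final}
If $T$ is not superstable and has a superlimit model of cardinality $\lambda\ge|T|+\aleph_1$, then $\lambda$ is exceptional.
\end{theorem}

\begin{proof}
Assume $\lambda$ is not exceptional. By \ref{facts}(1), $T$ is strictly stable. By \ref{aleph1}, $\lambda\ge\aleph_2$. If $\lambda=\lambda^{\aleph_0}$, apply \ref{cover} with $\kappa=\aleph_1$ and $\cP=\{\lambda\}$.

So assume $\lambda<\lambda^{\aleph_0}$, and let $\mu\le\lambda$ be the least infinite cardinal with $\mu^{\aleph_0}>\lambda$. Then $\cf(\mu)=\aleph_0$, since otherwise $\mu^{\aleph_0}=\sum_{\nu<\mu}\nu^{\aleph_0}\le\lambda$.

\smallskip\noindent
\emph{Case 1:} $\mu=\aleph_0$. Some $\kappa\ge\aleph_2$ is good for $\lambda$; take $\kappa=\lambda$ if $\lambda$ is regular. Apply \ref{guess} with $\theta=\aleph_0$.

\smallskip\noindent
\emph{Case 2:} $\aleph_0<\mu\le\lambda\le\mu^{++}$. For each $\nu\in\{\mu,\mu^+,\mu^{++}\}$ there is a family of at most $\nu$ infinite subsets of $\nu$, each of size less than $\mu$, such that every member of $[\nu]^{\aleph_1}$ is covered by countably many of them. For $\nu=\mu$, take a countable cofinal set of infinite cardinals. To pass from $\nu$ to $\nu^+$, put a copy of the family for $\nu$ on each ordinal in $[\nu,\nu^+)$, and note that sets of size $\aleph_1$ are bounded in $\nu^+$. By the minimality of $\mu$, \ref{cover} applies with $\kappa=\aleph_1$.

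\smallskip\noindent
\emph{Case 3:} $\aleph_0<\mu$ and $\mu^{++}<\lambda$. Some $\kappa\notin\{\mu^+,\mu^{++}\}$ is good for $\lambda$; again take $\kappa=\lambda$ if $\lambda$ is regular. As $\mu$ is singular, $\kappa\ne\mu$. If $\kappa<\mu$, then $\kappa^{\aleph_0}\le\lambda$ and \ref{cover} applies. If $\kappa>\mu^{++}$, then \ref{guess} applies with $\theta=\mu^+$.

\smallskip
In each case we have contradicted the existence of a superlimit model.
\end{proof}

\begin{proof}[Proof of \ref{main} and \ref{iff}]
Theorem \ref{main} follows from \ref{final} and \ref{notexc}. Adding \ref{facts}(2) gives \ref{iff}.
\end{proof}

\begin{remark}\label{sharp}
1) In \ref{main}, $\aleph_1$ cannot be replaced by $\aleph_0$: the order $(\mathbb Q,<)$ is a superlimit model of an unstable theory.

\noindent 2) In \ref{iff}, $2^{\aleph_0}$ cannot be replaced by $\aleph_1$ in ZFC. Let $T_0$ be the theory of $({}^\omega2,E_n)_{n<\omega}$, where $E_n$ is agreement below $n$. It is superstable and $D(T_0)$ is countable. Suppose $\lambda$ is uncountable and below the splitting number; under Martin's axiom this holds for every uncountable $\lambda<2^{\aleph_0}$. We check that no model $M$ of $T_0$ of cardinality $\lambda$ is universal.

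The elements of $M$ determine at most $\lambda$ members of ${}^\omega2$, and these are all eventually constant on some infinite $X\subseteq\omega$. So among any uncountably many of them, two split at a level outside $X$. Hence $M$ does not embed a model containing $\aleph_1$ members of ${}^\omega2$ that vanish outside $X$.

On the other hand, by \cite[1.4]{Sh868} it is consistent that $T_0$ has a superlimit model in $\aleph_1<2^{\aleph_0}$.
\end{remark}

In an exceptional cardinal, a counterexample would impose further conditions on cardinal arithmetic.

\begin{claim}
Suppose $T$ is not superstable and has a superlimit model $M^*$ of cardinality $\lambda\ge|T|+\aleph_1$. Then $2^{\aleph_1}\le\lambda^{\aleph_0}$, and there is an infinite $\mu<\lambda$ with $\lambda<\mu^{\aleph_0}$ and $2^\mu=2^\lambda$.
\end{claim}

\begin{proof}
By \ref{facts}(1), $T$ is strictly stable. In \ref{embed}(2) the embedding determines $B$. There are at most $\lambda^\theta$ embeddings of ${}^{\omega>}\theta$ into $\bT(M^*)$. So $2^{|B|}\le\lambda^\theta$ whenever $\aleph_0\le\theta\le\lambda$, $B\subseteq{}^\omega\theta$ and $|B|\le\lambda$. Taking $\theta=\aleph_0$ and $|B|=\aleph_1$ gives the first assertion.

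In the proof of \ref{final}, neither the case $\lambda=\lambda^{\aleph_0}$ nor Case 2 used that $\lambda$ is not exceptional. So the cardinal $\mu$ defined there exists and is less than $\lambda$. Taking $\theta=\mu$ and $|B|=\lambda$ gives $2^\lambda\le\lambda^\mu=2^\mu$.
\end{proof}

\begin{question}
Is it consistent that an exceptional cardinal exists? If it is, can a strictly stable theory have a superlimit model in such a cardinal?
\end{question}

\begin{thebibliography}{Sh:868}

\bibitem[AM]{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem[Ba]{Ba} T. Bartoszy\'nski, \emph{Combinatorial aspects of measure and category}, Fund. Math. 127 (1987), 225--239.

\bibitem[Bl]{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[KjSh]{KjSh} M. Kojman and S. Shelah, \emph{The universality spectrum of stable unsuperstable theories}, Ann. Pure Appl. Logic 58 (1992), 57--72; arXiv:math/9201253.

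\bibitem[Pi]{Pi} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem[Sh:c]{Shc} S. Shelah, \emph{Classification Theory and the Number of Non-isomorphic Models}, 2nd ed., North-Holland, 1990.

\bibitem[Sh:g]{Shg} S. Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem[Sh:100]{Sh100} S. Shelah, \emph{Independence results}, J. Symbolic Logic 45 (1980), 563--573.

\bibitem[Sh:460]{Sh460} S. Shelah, \emph{The generalized continuum hypothesis revisited}, Israel J. Math. 116 (2000), 285--321; arXiv:math/9809200.

\bibitem[Sh:868]{Sh868} S. Shelah, \emph{When a first order $T$ has limit models}, Colloq. Math. 126 (2012), 187--204; arXiv:math/0603651. Item numbers refer to the arXiv version.

\bibitem[Sw]{Sw} C. B. Switzer, \emph{Variants of Baumgartner's Axiom for Lipschitz functions on Baire and Cantor space}, arXiv:2510.07917.

\end{thebibliography}

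\end{document}
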